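\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
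\numberwithin{equation}{thm}

\title{Regular foliations by curves and the anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Touzet conjectured that every regular foliation on a rationally connected
  projective manifold is a smooth fibration with rationally connected fibres.
  We prove this for foliations by curves if $-K_X$ is nef and $\dim X \leq 4$,
  and in every dimension if $-K_X$ is semiample of Iitaka dimension at least
  $\dim X-3$. With Figueredo's theorem in codimension one, this settles the
  conjecture for all threefolds with nef anticanonical class. The general
  conjecture remains open.

  We also construct regular foliations by curves, with big canonical bundle
  and non-algebraic leaves, on manifolds that are rationally connected over an
  abelian variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

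\subsection{Introduction}

Let $X$ be a complex projective manifold. A \emph{regular foliation} on $X$ is
a subbundle $\sF \subseteq T_X$ that is closed under the Lie bracket. Relative
tangent bundles of smooth morphisms are the obvious examples. If $X$ is
rationally connected, one expects that there are no others.

\begin{conj}[Touzet, see \cite{Dru17}]\label{conj:T}
  Every regular foliation on a rationally connected projective manifold is the
  relative tangent bundle of a smooth morphism with rationally connected
  fibres.
\end{conj}

For surfaces, this follows from Brunella's classification \cite{Bru97}. In
higher dimension, the following is known. We refer to \cite{FMST26} for a
recent account, and for the situation in positive characteristic.

\begin{thm}\label{thm:known}
  Conjecture~\ref{conj:T} holds in each of the following cases.
  \begin{enumerate}
  \item The divisor $-K_X$ is nef and big \textup{(Druel, \cite{Dru17})}.
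  \item The divisor $-K_X$ is nef, $\dim X = 3$, and the foliation has
    codimension one \textup{(Figueredo, \cite{Fig22})}.
  \end{enumerate}
\end{thm}

If $-K_X$ is nef but not big, Theorem~\ref{thm:known} says nothing about
foliations by curves, even on threefolds. This is the case that we study. We
do not prove Conjecture~\ref{conj:T} in general, nor for all manifolds with
nef anticanonical class.

\subsection{Main results}

The main theorem does not assume rational connectedness, which enters only in
the corollary, through the equality $\chi(X, \sO_X) = 1$.

\begin{thm}[Regular foliations by curves]\label{thm:main}
  Let $X$ be a projective manifold of dimension $n \geq 2$ with $-K_X$ nef,
  and let $\sF \subseteq T_X$ be a regular foliation of rank one. Assume that
  $\sF$ is not the relative tangent bundle of a smooth morphism with fibres
  $\bP^1$. Then the following holds.
  \begin{enumerate}
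  \item\label{it:A} We have $c_1(X)^n = c_1(X)^{n-2} \cdot c_2(X) = 0$.
  \item\label{it:B} If $n \leq 4$, then $\chi(X, \sO_X) = 0$.
  \item\label{it:C} If $-K_X$ is semiample and $\kappa(X, -K_X) \geq n-3$,
    then all Chern numbers of $X$ vanish. In particular, $\chi(X, \sO_X) = 0$.
  \end{enumerate}
\end{thm}

\begin{cor}[Cases of Touzet's conjecture]\label{cor:main}
  Let $X$ be a rationally connected projective manifold of dimension $n \geq
  2$ with $-K_X$ nef. If $n=3$, then Conjecture~\ref{conj:T} holds for
  foliations of every rank on $X$. It holds for foliations of rank one in each
  of the following cases:
  \begin{enumerate}
  \item $c_1(X)^{n-2} \cdot c_2(X) \neq 0$,
  \item $n \leq 4$,
  \item $-K_X$ is semiample and $\kappa(X, -K_X) \geq n-3$.
  \end{enumerate}
\end{cor}

\begin{rem}
  The bound on $\kappa(X,-K_X)$ is used only to apply log abundance on the
  fibres of the anticanonical fibration. The proof of
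  Theorem~\ref{thm:main}(\ref{it:C}) works whenever nef effective divisors on
  a very general fibre are semiample.
\end{rem}

The proof starts from the observation that the canonical bundle $K_{\sF} :=
\sF^*$ cannot be nef and big when $-K_X$ is nef. One might hope that this
persists on every manifold with sufficiently many rational curves. Our second
result shows that it already fails if the rational quotient is an abelian
variety.

\begin{thm}[Foliations with big canonical bundle]\label{thm:ex}
  Let $C$ be a smooth projective curve of genus $g \geq 2$, and let $k \geq g$
  be any integer. Then there exist a projective manifold $Y$ of dimension
  $2k-1$ and a regular foliation $\sF \subseteq T_Y$ of rank one with the
  following properties.
  \begin{enumerate}
  \item\label{it:E1} There is a surjective morphism $Y \to \Jac(C)$ whose
    general fibre is rationally connected.
  \item\label{it:E2} The line bundle $K_{\sF}$ is globally generated and big.
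  \item\label{it:E3} The foliation $\sF$ has non-algebraic leaves.
  \end{enumerate}
\end{thm}

\begin{rem}
  Both proofs rely on ideas from the literature.
  \begin{enumerate}
  \item Bott's vanishing theorem is a basic tool in the work quoted above.
    Connections on $\sF$ along $\sF$ are the foliated affine structures of
    Deroin and Guillot, who relate them to Chern numbers in \cite{DG23}. We
    produce such connections from Koll\'ar's injectivity theorem.
  \item The foliations of Theorem~\ref{thm:ex} come from characteristic
    foliations. For smooth hypersurfaces in holomorphic symplectic manifolds,
    these are studied in \cite{Saw09, HV10, AC17}, where non-algebraicity is
    likewise related to isotriviality of families of curves. We use a Poisson
    structure with zeros instead, which allows the hypersurface to be
    uniruled.
  \end{enumerate}
\end{rem}

\subsection{Outline of the paper}

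In Section~\ref{sec:conn}, we recall connections along a foliation and the
classes that obstruct their existence. As an illustration, we recover Druel's
theorem for foliations by curves. Section~\ref{sec:strategy} explains the
strategy for Theorem~\ref{thm:main} and motivates the semiampleness statement
proved in Section~\ref{sec:semi}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:ex}, which can be read
independently, contains the proof of Theorem~\ref{thm:ex}.

\section{Connections along a foliation}\label{sec:conn}

\begin{notation}\label{not:main}
  In Sections~\ref{sec:conn}, \ref{sec:strategy} and \ref{sec:proof}, we
  denote by $X$ a projective manifold of dimension $n \geq 2$, and by $\sF$ a
  regular foliation of rank one, with normal bundle $\sN := T_X/\sF$. Writing
  $\Pic(X)$ additively, set
  $$
  L := K_{\sF}, \qquad A := -K_X, \qquad N := \det \sN.
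  $$
  Then
  \begin{equation}\label{eq:adj}
    N = L + A \quad \text{and} \quad L = K_X + N.
  \end{equation}
  Let $d_{\sF} : \sO_X \to L$ be the composition of the exterior derivative
  with the restriction map $\Omega^1_X \to L$.
\end{notation}

\subsection{Obstruction classes}

\begin{defn}
  An \emph{$\sF$-connection} on a vector bundle $\sE$ is a $\C$-linear map of
  sheaves $\nabla : \sE \to L \otimes \sE$ such that $\nabla(fe) = d_{\sF}f
  \otimes e + f \nabla e$ for all local functions $f$ and local sections $e$.
\end{defn}

Such connections exist locally, and any two differ by a section of $L \otimes
\End \sE$. The obstruction to gluing them is the image of the Atiyah class of
$\sE$ under the natural map
$$
H^1\bigl(X,\, \Omega^1_X \otimes \End \sE\bigr) \to
H^1\bigl(X,\, L \otimes \End \sE\bigr).
$$
For a line bundle $M$ with transition functions $g_{ij}$, this obstruction is,
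up to sign, the class
$$
\ob(M) := \bigl[ g_{ij}^{-1} d_{\sF} g_{ij} \bigr] \in H^1(X,\, L).
$$
The map $\ob : \Pic(X) \to H^1(X,\, L)$ is a group homomorphism.

\begin{lem}\label{lem:kill}
  If $s \in H^0(X,\, M)$ is any section, then $\ob(M)$ is in the kernel of the
  multiplication map $s : H^1(X,\, L) \to H^1(X,\, L+M)$.
\end{lem}
\begin{proof}
  Represent $s$ by local functions with $s_i = g_{ij}s_j$. Differentiating
  along $\sF$ gives
  $$
  d_{\sF}s_i - g_{ij}\, d_{\sF}s_j = s_i \cdot g_{ij}^{-1} d_{\sF}g_{ij}.
  $$
  The right hand side represents $s \cdot \ob(M)$. The left hand side is a
  coboundary with values in $L+M$.
\end{proof}

\subsection{Bott's vanishing theorem}

The Lie bracket defines an $\sF$-connection on $\sN$. In particular,
$\ob(N)=0$. If $\sE$ is any bundle with an $\sF$-connection, then its Atiyah
class comes from $H^1\bigl(X,\, \sN^* \otimes \End \sE\bigr)$. Consequently,
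$c_i(\sE) \in H^i\bigl(X,\, \Omega^i_X\bigr)$ comes from $H^i\bigl(X,\,
\wedge^i \sN^*\bigr)$. Since $\wedge^n \sN^* = 0$, one obtains the following.

\begin{fact}[\cite{Bott70, BB72}]\label{fact:bott}
  Every monomial of weighted degree $n$ in the Chern classes of vector bundles
  that admit $\sF$-connections vanishes in $H^{2n}(X,\, \C)$. This applies in
  particular to monomials in the Chern classes of $\sN$. \qed
\end{fact}

\begin{cor}\label{cor:affine}
  If $\ob(A) = 0$, then all Chern numbers of $X$ vanish, and $\chi(X, \sO_X) =
  0$.
\end{cor}
\begin{proof}
  By \eqref{eq:adj}, we have $\ob(L) = \ob(N) - \ob(A) = 0$. Thus both $\sF$
  and $\sN$ admit $\sF$-connections. Since $c(T_X) = c(\sF) \cdot c(\sN)$, the
  Chern numbers vanish by Fact~\ref{fact:bott}. The last assertion follows
  from the Hirzebruch--Riemann--Roch theorem.
\end{proof}

\subsection{Rational leaves, and the weak Fano case}\label{ssec:wf}

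We will use the following form of the theorem of Bogomolov and McQuillan.

\begin{fact}[\cite{BM16}, {\cite[Thms.~1 and 2]{KST07}}]\label{fact:BM}
  If a regular foliation on a projective manifold restricts to an ample vector
  bundle on some complete curve, then all of its leaves are compact and
  rationally connected. \qed
\end{fact}

\begin{cor}\label{cor:dich}
  Either $L$ is nef, or $\sF$ is the relative tangent bundle of a smooth
  morphism with fibres $\bP^1$.
\end{cor}
\begin{proof}
  If $L$ is not nef, then $\sF$ is ample on some curve, and all leaves are
  isomorphic to $\bP^1$ by Fact~\ref{fact:BM}. Being simply connected, they
  have trivial holonomy. By Reeb's stability theorem, they are the fibres of a
  smooth morphism, cf.~\cite[Sect.~2]{Hor07}.
\end{proof}

This already gives the first part of Theorem~\ref{thm:known} for foliations by
curves. Indeed, if $A$ is nef and big and $L$ is nef, then $N^n \geq A^n > 0$,
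contradicting Fact~\ref{fact:bott}.

\section{Strategy for the proof of Theorem~\ref*{thm:main}}
\label{sec:strategy}

By Corollary~\ref{cor:dich}, we may assume that $N$ is the sum of the two nef
line bundles $L$ and $A$. Bott's theorem gives information about $N$, and the
problem is to transfer it to the summand $A$. We do this in two ways.

The first is numerical. If a class $\gamma$ is non-negative on products of nef
divisors and if $\gamma \cdot N^j = 0$, then $\gamma \cdot A^i \cdot L^{j-i} =
0$ for all $i$. By a theorem of Ou, this applies to $\gamma = c_2(X)$. In
dimension four, the Todd class also involves $c_3$ and $c_4$, for which we have
no such positivity. They occur only through $c_1c_3 - c_4$, however, and this
combination turns out to be a Chern number of $\sN$.

The second way is cohomological, and aims to show that $\ob(A) = 0$. Since $L =
K_X+N$, the obstruction space is a cohomology group of an adjoint bundle. It
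need not vanish, because $N$ is not big. But the class $\ob(A)$ is annihilated
by pluri-anticanonical sections, by Lemma~\ref{lem:kill}, so that an
injectivity theorem suffices. To apply one, we need to know that $N$ is
semiample. Section~\ref{sec:semi} reduces this to a question about a fibre of
the anticanonical fibration. There, the foliation itself supplies the section
that is needed to apply log abundance.

\section{Semiampleness over the anticanonical fibration}\label{sec:semi}

Recall that the numerical dimension $\nu(D)$ of a nef divisor $D$ is the
largest integer $j$ such that $D^j \not\equiv 0$. One always has $\kappa(D)
\leq \nu(D)$, with equality if $D$ is semiample. We need the following
standard results.

\begin{fact}\label{fact:add}
  Let $\phi : X \to B$ be a surjective morphism with connected fibres from a
  projective manifold to a normal projective variety, with very general fibre
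  $\Phi$. Let $D$ be a divisor on $X$.
  \begin{enumerate}
  \item If $jD - \phi^*H$ has a nonzero section for some $j>0$ and some ample
    $H$, then $\kappa(D) = \kappa(D|_\Phi) + \dim B$. This is Fujita's lemma,
    see \cite[Prop.~1.14]{Mor87}.
  \item If $D$ is nef, then $\nu(D) \leq \nu(D|_\Phi) + \dim B$, see
    \cite[Prop.~V.2.7]{Nak04}. \qed
  \end{enumerate}
\end{fact}

\begin{fact}\label{fact:ab}
  Let $(X, \Delta)$ be a projective klt pair, where $\Delta$ is a
  $\Q$-divisor and $K_X+\Delta$ is nef. Then $K_X+\Delta$ is semiample in each
  of the following cases.
  \begin{enumerate}
  \item We have $\kappa(K_X+\Delta) = \nu(K_X+\Delta)$, see \cite{Kaw85,
      Fuj11}.
  \item We have $\dim X \leq 3$, see \cite{KMM94}. \qed
  \end{enumerate}
\end{fact}

\begin{prop}\label{prop:semi}
  Let $X$ be a projective manifold such that $A := -K_X$ is semiample. Let
  $\phi : X \to B$ be the associated fibration, with very general fibre
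  $\Phi$. Let $L$ be a nef line bundle such that $L|_\Phi$ is semiample. Then
  there exist a fibration $\psi : X \to Z$ onto a normal projective variety and
  $\Q$-Cartier $\Q$-divisors $A_Z$ and $N_Z$, with $N_Z$ ample, such that
  $$
  A \sim_\Q \psi^*A_Z \quad \text{and} \quad L+A \sim_\Q \psi^*N_Z.
  $$
  In particular, $L+A$ is semiample.
\end{prop}
\begin{proof}
  Write $mA = \phi^*H$, with $m \geq 2$ and $H$ very ample. As $L|_\Phi$ is
  semiample, there is an integer $j>0$ with $\phi_*(jL) \neq 0$. Therefore $jL
  + e\,\phi^*H$ has a nonzero section for all large $e$. Choose a large
  multiple $k$ of $m$ and set $D := L+kA$. Both parts of Fact~\ref{fact:add}
  apply to $D$. Since $A|_\Phi$ is torsion, they give
  $$
  \nu(D) \leq \nu(L|_\Phi) + \dim B = \kappa(L|_\Phi) + \dim B = \kappa(D).
  $$
  Thus $\kappa(D) = \nu(D)$.

  Let $G \in |mA|$ be a smooth member, possibly empty, and let $E \sim_\Q D$
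  be effective. For a small rational number $\varepsilon > 0$, set $\Delta :=
  \frac{1}{m}G + \varepsilon E$. The pair $(X, \Delta)$ is klt, and $K_X+\Delta
  \sim_\Q \varepsilon D$. By Fact~\ref{fact:ab}(1), the divisor $D$ is
  semiample. Let $\psi : X \to Z$ be the associated fibration, so that $D
  \sim_\Q \psi^*D_Z$ with $D_Z$ ample.

  Since $L$ and $A$ are nef, both have degree zero on every curve contracted
  by $\psi$. It follows that $\phi$ is constant on the fibres of $\psi$, and
  factors through $\psi$. This gives $A_Z$. The divisor $L_Z := D_Z - kA_Z$ is
  nef, because its pull-back is $\Q$-linearly equivalent to $L$. Set $N_Z :=
  L_Z + A_Z$. Then $kN_Z = D_Z + (k-1)L_Z$ is ample.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

\subsection{Setup of notation, overview of the proof}

We maintain Notation~\ref{not:main} and the hypotheses of
Theorem~\ref{thm:main}. By Corollary~\ref{cor:dich}, the following holds
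throughout.

\begin{assumption}\label{ass:nef}
  The line bundles $L$ and $A$ are nef.
\end{assumption}

We write $c_i := c_i(X)$ and $n_i := c_i(\sN)$, and use the same symbol for a
line bundle and its first Chern class. Thus $c_1 = A$ and $n_1 = N$. The
identity $c(T_X) = (1-L) \cdot c(\sN)$ reads
\begin{equation}\label{eq:ci}
  c_i = n_i - L \cdot n_{i-1}.
\end{equation}
The three assertions of the theorem are proved in Steps~1--3, respectively.
Steps~1 and 3 use the following two results.

\begin{fact}[Ou, \cite{Ou23}]\label{fact:ou}
  If $X$ is a projective manifold of dimension $n$ with $-K_X$ nef, then
  $c_2(X) \cdot H_1 \cdots H_{n-2} \geq 0$ for all nef divisors $H_1, \ldots,
  H_{n-2}$. \qed
\end{fact}

\begin{fact}[Koll\'ar, {\cite[Thm.~2.2]{Kol86}}]\label{fact:inj}
  Let $M$ be a semiample line bundle on a projective manifold $X$, let $j>0$,
  and let $s \in H^0(X,\, jM)$ be nonzero. Then the multiplication maps
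  $$
  s : H^i\bigl(X,\, K_X+M\bigr) \to H^i\bigl(X,\, K_X+(j+1)M\bigr)
  $$
  are injective for all $i$. \qed
\end{fact}

\subsection{Step 1: Intersection numbers}

The following lemma contains Assertion~(\ref{it:A}).

\begin{lem}\label{lem:num}
  If $P$ and $Q$ are homogeneous polynomials in $A$ and $L$, of degree $n$ and
  $n-2$ respectively, then $P = 0$ and $c_2 \cdot Q = n_2 \cdot Q = 0$ in
  $H^{2n}(X,\, \C)$.
\end{lem}
\begin{proof}
  Fact~\ref{fact:bott} gives
  $$
  0 = N^n = \sum_i \binom{n}{i} A^i \cdot L^{n-i}.
  $$
  By Assumption~\ref{ass:nef}, each summand is non-negative, hence zero. This
  proves the claim about $P$. Next, use \eqref{eq:ci} to write
  $$
  \sum_i \binom{n-2}{i} c_2 \cdot A^i \cdot L^{n-2-i} = c_2 \cdot N^{n-2} =
  n_2 \cdot N^{n-2} - L \cdot N^{n-1}.
  $$
  The first term on the right vanishes by Fact~\ref{fact:bott}, and the second
  by what we have just shown. Each summand on the left is non-negative by
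  Fact~\ref{fact:ou}, hence zero. So $c_2 \cdot Q = 0$. Finally, $n_2 \cdot Q =
  c_2 \cdot Q + L \cdot N \cdot Q = 0$.
\end{proof}

\subsection{Step 2: Dimension at most four}

If $n = 2$, then $12\chi(X, \sO_X) = c_1^2 + c_2$. If $n=3$, then $24\chi(X,
\sO_X) = c_1c_2$. Both numbers vanish by Lemma~\ref{lem:num}.

If $n=4$, the Hirzebruch--Riemann--Roch theorem gives
$$
720\,\chi(X, \sO_X) = -c_1^4 + 4c_1^2c_2 + 3c_2^2 + (c_1c_3 - c_4).
$$
The first two terms vanish by Lemma~\ref{lem:num}. For the other two, use
\eqref{eq:ci} and observe that $n_4 = 0$, because $\sN$ has rank three. We
obtain
\begin{align*}
  c_2^2 &= n_2^2 - 2\, n_2 \cdot L \cdot N + L^2 \cdot N^2, \\
  c_1c_3 - c_4 &= A \cdot (n_3 - L \cdot n_2) + L \cdot n_3
  = n_1 \cdot n_3 - n_2 \cdot A \cdot L.
\end{align*}
The numbers $n_2^2$ and $n_1 \cdot n_3$ vanish by Fact~\ref{fact:bott}. All
remaining terms vanish by Lemma~\ref{lem:num}. This proves
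Assertion~(\ref{it:B}).

\subsection{Step 3: End of proof}

Assume now that $A$ is semiample with $\kappa(A) \geq n-3$. By
Corollary~\ref{cor:affine}, Assertion~(\ref{it:C}) follows from the next
lemma, which therefore ends the proof of Theorem~\ref{thm:main}.

\begin{lem}
  We have $\ob(A) = 0$.
\end{lem}
\begin{proof}
  Let $\phi : X \to B$ be the fibration associated with $A$, and write $mA =
  \phi^*H$ with $H$ very ample. A very general fibre $\Phi$ is smooth, of
  dimension at most three, and $K_\Phi = K_X|_\Phi$ is torsion. It suffices to
  show that $\ob(mA) = 0$.

  Suppose first that $\sF$ is tangent to the general fibre of $\phi$. Then
  $d_{\sF}$ annihilates all local functions pulled back from $B$. It thus
  annihilates the transition functions of $\phi^*H$, and $\ob(mA) = 0$.

  Otherwise, the differential of $\phi$ induces a nonzero map from $\sF|_\Phi$
  to the trivial bundle $(\phi^*T_B)|_\Phi$. Hence $L|_\Phi$ is linearly
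  equivalent to an effective divisor $E$. For small rational $\varepsilon>0$,
  the pair $(\Phi, \varepsilon E)$ is klt, and $K_\Phi + \varepsilon E \sim_\Q
  \varepsilon L|_\Phi$ is nef. By Fact~\ref{fact:ab}(2), the bundle $L|_\Phi$
  is semiample.

  Proposition~\ref{prop:semi} therefore applies, and $N = L+A$ is semiample.
  In the notation of that proposition, $jN_Z - mA_Z$ is ample for large $j$.
  Replacing $j$ and $m$ by the same multiple of each, we find nonzero sections
  $$
  s \in H^0(X,\, mA) \quad \text{and} \quad t \in H^0(X,\, jN - mA).
  $$
  Recall from \eqref{eq:adj} that $L = K_X+N$, and consider the maps
  $$
  H^1(X,\, L) \xrightarrow{\ s\ } H^1(X,\, L+mA) \xrightarrow{\ t\ }
  H^1(X,\, L+jN).
  $$
  The composition is injective by Fact~\ref{fact:inj}, while the first map
  annihilates $\ob(mA)$ by Lemma~\ref{lem:kill}. Hence $\ob(mA) = 0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
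  A rationally connected projective manifold has no nonzero holomorphic forms
  of positive degree, so $\chi(X, \sO_X) = 1$. The statements about rank one
  follow from Theorem~\ref{thm:main}. If $n=3$, the only other nontrivial rank
  is two, which is covered by Theorem~\ref{thm:known}(2).
\end{proof}

\section{Proof of Theorem~\ref*{thm:ex}}\label{sec:ex}

\subsection{Setup of notation, overview of the proof}

Let $C$ be a curve of genus $g \geq 2$, and let $k \geq g$. We first construct
a regular foliation on a hypersurface in a product of $k$ ruled surfaces. We
then divide by the symmetric group $\mathfrak S_k$ and resolve the
singularities of the quotient. A third step verifies the properties listed in
the theorem.

\begin{construction}\label{cons:P}
  Let $S$ be the total space of $K_C$, and let $\mathrm{pr} : P \to C$ be the
  ruled surface obtained by adding a section at infinity, $C_\infty$. A local
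  coordinate $x$ on $C$ gives coordinates $(x,p)$ on $S$. The inverse of the
  canonical symplectic form is
  $$
  \pi = \partial_p \wedge \partial_x = -u^2\, \partial_u \wedge \partial_x,
  \quad \text{where } u = 1/p.
  $$
  It extends to a bivector field on $P$ that vanishes along $C_\infty$.

  Set $M := \mathrm{pr}^*K_C \otimes \sO_P(C_\infty)$. The tautological form
  $\tau = p\,dx$ is a section of $M$ whose divisor is the zero section of $S$.
  In particular, $M^2 = 2g-2 > 0$. Consider the space of sections
  $$
  W := \C \cdot \tau \oplus \mathrm{pr}^*H^0(C,\, K_C) \subseteq H^0(P,\, M).
  $$
  The second summand has no base point on $S$ and vanishes along $C_\infty$,
  whereas $\tau$ vanishes nowhere on $C_\infty$. Thus $W$ is base point free.
\end{construction}

On $P^k$, let $\pi_k$ be the sum of the bivector fields $\pi$ of the factors,
and set $M_k := M \boxtimes \cdots \boxtimes M$. The group $\mathfrak S_k$
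acts on $P^k$ and on $M_k$ by permuting the factors, and preserves $\pi_k$.
Let $W_k \subseteq W^{\otimes k}$ be the space of symmetric tensors. It is
base point free: given $k$ points of $P$, a general $w \in W$ vanishes at none
of them, and $w^{\otimes k} \in W_k$.

\subsection{Step 1: The characteristic foliation}

Choose a general $s \in W_k$, with zero divisor $\widetilde Y \subset P^k$.
Along $\widetilde Y$, the differential $ds$ is a well-defined $1$-form with
values in $M_k$. Contracting it with $\pi_k$, we obtain an $\mathfrak
S_k$-invariant section
$$
v \in H^0\bigl( \widetilde Y,\, (T_{P^k} \otimes M_k)|_{\widetilde Y} \bigr).
$$

\begin{lem}\label{lem:reg}
  The divisor $\widetilde Y$ is smooth and connected. The section $v$ is
  tangent to $\widetilde Y$ and vanishes nowhere.
\end{lem}
\begin{proof}
  For $I \subseteq \{1, \ldots, k\}$, let $T_I \subseteq P^k$ be the set of
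  points whose $i$th coordinate lies in $S$ exactly when $i \in I$. These sets
  cover $P^k$. Trivialize $M|_{C_\infty}$ by $\tau$. Every section in $W$ is
  then constant on $C_\infty$. It follows that $s|_{T_I}$ is the pull-back of a
  section $s_I$ under the projection $T_I \to S^I$. As $s$ varies, the $s_I$
  form a base point free linear system on $S^I$. By Bertini's theorem, $ds_I$
  is nonzero at every zero of $s_I$. For $I = \emptyset$, this means that the
  constant $s_I$ is nonzero.

  Let $y \in \widetilde Y \cap T_I$. Since $\pi$ vanishes along $C_\infty$,
  the bivector $\pi_k(y)$ involves only the factors indexed by $I$, and is
  nondegenerate on the tangent space of $S^I$. The restriction of $ds$ to that
  space is $ds_I \neq 0$. Hence $\widetilde Y$ is smooth at $y$, and $v(y)
  \neq 0$. Skew-symmetry of $\pi_k$ gives $ds(v) = 0$, so $v$ is tangent to
  $\widetilde Y$. Finally, $\widetilde Y$ is connected because $M_k$ is nef
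  and big.
\end{proof}

\subsection{Step 2: Quotient and resolution}

Consider the normal projective variety $\overline Y := \widetilde Y/\mathfrak
S_k$. The stabilizer $G_y$ of a point $y \in \widetilde Y$ permutes equal
coordinates of $y$, and therefore acts trivially on the fibre of $M_k$ at $y$.
Consequently, $M_k|_{\widetilde Y}$ descends to a line bundle $\overline M$ on
$\overline Y$. Applying $v$ to invariant functions, we obtain a derivation
$\sO_{\overline Y} \to \overline M$, that is, a morphism
$$
\overline v : \Omega^1_{\overline Y} \to \overline M.
$$

\begin{lem}\label{lem:surj}
  The morphism $\overline v$ is surjective.
\end{lem}
\begin{proof}
  Let $y \in \widetilde Y$ be any point. Trivialize $M_k$ near $y$ by an
  element of $W_k$, so that $v$ becomes a $G_y$-invariant vector field. By
  Lemma~\ref{lem:reg}, there is a germ $f$ of a holomorphic function with
  $(vf)(y) \neq 0$. Averaging $f$ over $G_y$ does not change this number. The
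  averaged function is a germ on $\overline Y$ whose image under the
  derivation generates $\overline M$.
\end{proof}

Let $\rho : Y \to \overline Y$ be the functorial resolution of singularities.
Every vector field on an open subset of $\overline Y$ lifts to a vector field
on its preimage, see \cite[Cor.~4.7]{GKK10}. Apply this to the vector fields
obtained from $\overline v$ by trivializing $\overline M$. The lifts are
unique, so they glue to a morphism
$$
\Omega^1_Y \to \rho^*\overline M.
$$
Its composition with $\rho^*\Omega^1_{\overline Y} \to \Omega^1_Y$ is
$\rho^*\overline v$, so it is surjective by Lemma~\ref{lem:surj}. Dually, we
obtain a line subbundle $\sF \subseteq T_Y$. This is a regular foliation with
$K_{\sF} = \rho^*\overline M$.

\subsection{Step 3: End of proof}

\begin{proof}[Proof of Property~\textup{(\ref{it:E1})}]
  The general fibre of $\widetilde Y \to C^k$ is a smooth divisor of
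  multidegree $(1, \ldots, 1)$ in $(\bP^1)^k$. Since $k \geq 2$, it is
  connected, and projects birationally onto $(\bP^1)^{k-1}$. The general fibre
  of $Y \to C^k/\mathfrak S_k$ is birational to it, hence rational. Since $k
  \geq g$, the Abel--Jacobi map $C^k/\mathfrak S_k \to \Jac(C)$ is surjective,
  with general fibre $\bP^{k-g}$. A general fibre of $Y \to \Jac(C)$ thus maps
  onto $\bP^{k-g}$ with rational general fibres. It is rationally connected by
  \cite{GHS03}.
\end{proof}

\begin{proof}[Proof of Property~\textup{(\ref{it:E2})}]
  The invariant sections in $W_k$ generate $\overline M$, and
  $$
  k! \cdot K_{\sF}^{2k-1} = M_k^{2k-1} \cdot \widetilde Y = M_k^{2k} > 0.
  $$
  So $K_{\sF}$ is globally generated and big.
\end{proof}

\begin{proof}[Proof of Property~\textup{(\ref{it:E3})}]
  Suppose that all leaves are algebraic. As $\sF$ is regular, they are then
  compact. Since $Y$ is K\"ahler, their holonomy groups are finite, see
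  \cite{EMS77}. By Reeb's stability theorem, the source map $\mathcal G \to Y$
  of the holonomy groupoid is a proper holomorphic submersion. Its fibre over
  $y$ is the holonomy cover of the leaf through $y$, and its unit section has
  normal bundle $\sF$. Since $K_{\sF}$ is big, it has positive degree on every
  curve through a general point of $Y$. In particular, the fibres of $\mathcal
  G \to Y$ have genus at least two.

  By Property~(\ref{it:E1}), there is a rational curve $\gamma : \bP^1 \to Y$
  through a general point. Pulling back $\mathcal G$, we obtain a smooth family
  of curves of genus at least two over $\bP^1$, with a section whose normal
  bundle $\gamma^*\sF$ has negative degree. But such a family is a product,
  because its classifying map lifts to Teichm\"uller space, which is a bounded
  domain. Every section of the product is constant and has trivial normal
  bundle. This contradiction ends the proof of Theorem~\ref{thm:ex}.
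\end{proof}

\end{document}
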